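\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newcommand{\one}{\mathbf 1}
\newcommand{\bj}{\mathbf j}
\newcommand{\bl}{\mathbf l}
\numberwithin{equation}{section}

\begin{document}

\title[A Sharp Localization Criterion for Oscillator Systems]{A Sharp Localization Criterion for Disordered Quantum Oscillator Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
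We show that a lattice of quantum harmonic oscillators with uniformly positive couplings satisfies a zero-velocity Lieb-Robinson bound if and only if its one-particle Hamiltonian is exponentially dynamically localized. The two decay rates coincide, and they also equal the decay rate of dynamic correlations at every temperature. The joint distribution of the parameters is arbitrary, and no hypothesis on singular eigenfunction correlators is needed. The Lieb-Robinson bound holds for all local observables which are Lipschitz under phase space translations, and the correlation bounds hold for all bounded local observables. Static correlations are shown to decay exponentially for all i.i.d.\ spring constants which are not identically zero, in every dimension. For chains with independent disorder in the masses, spring constants and couplings, we determine exactly when the zero-velocity bound holds.
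\end{abstract}

\maketitle

\section{Introduction}

Lattices of coupled harmonic oscillators are among the few many-body systems in which the effect of disorder on the dynamics can be analyzed in every dimension. Their time evolution is governed by an effective one-particle Hamiltonian $h$, which for random spring constants is the Anderson model. The basic problem is to identify the property of $h$ which corresponds to the absence of propagation in the many-body system. Following \cite{HSS}, we take the latter to mean a Lieb-Robinson bound with velocity zero.

The main result on this problem is due to Nachtergaele, Sims and Stolz \cite[Theorem~3.3]{NSS}. They prove a zero-velocity bound for Weyl operators, assuming exponential decay of an $r$-th moment of the {\it singular} eigenfunction correlator
\[
Q_\alpha(x,y)=\sup_{|u|\le1}|\langle\delta_x,h^\alpha u(h)\delta_y\rangle|
\]
with $\alpha=-1/2$. Their bounds on dynamic thermal correlations require $\alpha=-1$. For spring constants with a bounded density they verify these hypotheses at large disorder and in one dimension, in part only with $r=1/2$. Later work on excited states and quenches \cite{ASS1}, and on partially localized systems \cite{ASS2}, also rests on singular correlators, and treats Weyl operators, positions and momenta.

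Our main result replaces this sufficient condition by a necessary and sufficient one. Let $\mu_0$ be the exponential decay rate of the averaged {\it ordinary} correlator $Q_0$. Theorems~\ref{thm:LR} and~\ref{thm:cor} show that
\[
\mu_0=\text{rate of the zero-velocity bound}=\text{rate of dynamic clustering at any temperature}.
\]
This holds in infinite volume and uniformly in finite volumes, without independence, stationarity or regularity of the disorder. The mechanism is the uncertainty principle. A state of low energy is necessarily spread out, so the decay of $Q_0$ already forces a Lifshitz-type tail, which controls every negative power of $h$. For this we need a positive lower bound on the couplings. Such a bound is not part of the general framework of \cite{NSS}, but it holds in the models for which their hypotheses are verified, and without it the equivalence is false.

The same theorems enlarge the class of observables. The Lieb-Robinson bound holds for all Lipschitz observables and, with a smaller rate, for all H\"older observables. It fails for general bounded ones. The correlation bounds need no regularity at all.

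Static correlations do not require localization. Theorem~\ref{thm:static} gives their exponential decay for all i.i.d.\ spring constants which are not identically zero. It extends \cite[Theorem~6.1]{NSS} to arbitrary distributions and to all bounded observables.

Finally, random masses and couplings were left open in \cite[Section~6, item (iii)]{NSS}, as was the question of lower bounds on commutators. We prove that a chain with independent disorder satisfies a zero-velocity bound exactly when the ratio of spring constant to mass is random. We also prove that a lattice without on-site springs propagates ballistically, whatever the disorder.

Section~\ref{sec:model} introduces the model and states the one-particle input. Sections~\ref{sec:LR} and~\ref{sec:cor} treat commutators and correlations, and Section~\ref{sec:app} contains the applications. The one-particle results are proven in two appendices.

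\section{Oscillator Systems and Their Correlators}\label{sec:model}

Let $\Lambda$ be either $\Z^d$ or a cube $\Lambda_L=[-L,L]^d\cap\Z^d$, $L\ge1$, and let $|\cdot|$ be the $1$-norm. We consider
\begin{equation}
H=\sum_{x\in\Lambda}\Big(\frac{p_x^2}{2m_x}+\frac{k_x}{2}q_x^2\Big)+\sum_{\{x,y\}\subset\Lambda,\ |x-y|=1}\lambda_{x,y}(q_x-q_y)^2 .
\end{equation}
Unless stated otherwise, each result holds in two settings. One is {\it infinite volume}. The other is {\it finite volume}, meaning the family of all cubes, with constants independent of $L$. The following is assumed throughout.

\medskip
{\bf Assumption A.} The parameters are random variables with an arbitrary joint distribution. They satisfy deterministic bounds
\[
0<m_{\min}\le m_x\le m_{\max},\qquad 0\le k_x\le k_{\max},\qquad 0<\lambda_{\min}\le\lambda_{x,y}\le\lambda_{\max}.
\]

Let $M$ be multiplication by $(2m_x)^{-1}$ on $\ell^2(\Lambda)$, and define
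\begin{equation}
\langle f,h_0f\rangle=\sum_{\{x,y\}}\lambda_{x,y}|f(x)-f(y)|^2+\sum_x\frac{k_x}{2}|f(x)|^2,\qquad h=M^{1/2}h_0M^{1/2}.
\end{equation}
The operator $h\ge0$ obeys a deterministic norm bound. We write $F(x,y)=\langle\delta_x,F\delta_y\rangle$ for matrix elements. The Cauchy-Schwarz inequality along a shortest path gives
\begin{equation}\label{eq:path}
|f(x)-f(z)|^2\le\frac{|x-z|}{\lambda_{\min}}\langle f,h_0f\rangle,\qquad
|f(x)|^2\le\Big(\frac{|x-z|}{\lambda_{\min}}+\frac2{k_z}\Big)\langle f,h_0f\rangle .
\end{equation}
By the variational formula for the inverse, the second bound implies
\begin{equation}\label{eq:res}
h^{-1}(x,x):=\|h^{-1/2}\delta_x\|^2\le C\big(|x-z|+k_z^{-1}\big)\qquad\text{for all }x,z\in\Lambda .
\end{equation}

Let $\nu_{x,y}$ be the spectral measure of $h$ associated with $\delta_x,\delta_y$, and put
\[
Q_\alpha(x,y)=\int E^\alpha\,d|\nu_{x,y}|(E)\in[0,\infty].
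\]
Then $Q_0\le1$, and $Q_{\alpha'}\le\|h\|^{\alpha'-\alpha}Q_\alpha$ for $\alpha'\ge\alpha$.

\begin{definition}
The {\it rate} of a bounded family of random variables $F(x,y)\ge0$ is the supremum of all $\mu\ge0$ for which there is a $C$ with $\E F(x,y)\le Ce^{-\mu|x-y|}$ for all $x\ne y$ (and all $L$). We denote the rate of $Q_0$ by $\mu_0$.
\end{definition}

A finite cube can carry one nearly constant mode of arbitrarily small energy. We isolate it in the event
\[
S=\{\min\sigma(h)<c_0(2dL)^{-d-1}\},
\]
where $c_0>0$ is a small constant fixed in Appendix~\ref{app:A}. In infinite volume we set $S=\emptyset$. The following is proven in that appendix.

\begin{proposition}\label{prop:one}
{\rm(a)} For every $\alpha\in\R$ and $0<\mu<\mu_0$ there is a $C$ such that
\[
\E\big(Q_\alpha(x,y)\one_{S^c}\big)\le Ce^{-\mu|x-y|}\quad\text{for all }x,y,
\]
and, in finite volume, $\PP(S)\le Ce^{-2dL\mu}$. In particular, $\PP(S)\le Ce^{-\mu|x-y|}$ for all $x,y\in\Lambda$.

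{\rm(b)} Both $\sup_t|e^{-ith}(x,y)|$ and $\sup_t|(h^{1/2}\sin(2th^{1/2}))(x,y)|$ have rate $\mu_0$.
\end{proposition}

We next recall the Heisenberg dynamics $\tau_t$, see \cite[Sections~2, 3 and 7]{NSS}. For $\hat q=M^{-1/2}q$ and $\hat p=M^{1/2}p$,
\begin{equation}\label{eq:motion}
\begin{pmatrix}\tau_t(\hat q)\\ \tau_t(\hat p)\end{pmatrix}
=\begin{pmatrix}\cos(2th^{1/2})&h^{-1/2}\sin(2th^{1/2})\\-h^{1/2}\sin(2th^{1/2})&\cos(2th^{1/2})\end{pmatrix}
\begin{pmatrix}\hat q\\ \hat p\end{pmatrix}.
\end{equation}
We list the operators $q_x,p_x$ as $r_j$, $j\in\Lambda\times\{q,p\}$. A function $f:\Lambda\to\C$ is identified with the real vector $(f_j)$ of its real and imaginary parts. The Weyl operators $W(f)=\exp(i\sum_jf_jr_j)$ evolve as $\tau_t(W(f))=W(T_tf)$, with a bounded symplectic map $T_t$ determined by \eqref{eq:motion}.

For finite $X\subset\Lambda$ let $\cA_X=\mathcal B(L^2(\R^X))$. In infinite volume we work in a regular representation of the Weyl relations, namely the Fock representation in Section~\ref{sec:LR} and the GNS representation in Section~\ref{sec:cor}. By the Stone--von Neumann theorem \cite{BR}, the map $W(f)\mapsto W(T_tf)$, $f\in\C^X$, extends uniquely to a normal representation of $\cA_X$. This defines $\tau_t(A)$ for all $A\in\cA_X$.

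Define real numbers $\sigma_{jl}(t)$ by $[\tau_t(r_j),r_l]=i\sigma_{jl}(t)$. If $j$ and $l$ belong to the sites $x$ and $y$, then \eqref{eq:motion} gives
\begin{equation}\label{eq:sigma}
|\sigma_{jl}(t)|\le CQ_{-1/2}(x,y).
\end{equation}
With $\sigma_t(f,g)=\sum f_j\sigma_{jl}(t)g_l$, the Weyl relations read
\begin{equation}\label{eq:weyl}
\tau_t(W(f))W(g)=e^{-i\sigma_t(f,g)}W(g)\tau_t(W(f)).
\end{equation}
Expectations of suprema over observables may be read as outer expectations, since all our upper bounds come from measurable majorants.

\section{Dynamical Localization}\label{sec:LR}

\subsection{Commutators of General Observables}

For $z\in\R^{2|X|}$ let $\Theta_z$ be the phase space translation of $\cA_X$. It is implemented by a Weyl operator and satisfies $\Theta_z(W(f))=e^{iz\cdot f}W(f)$. Let $\gamma$ be the standard Gaussian measure on $\R^{2|X|}$. For $A\in\cA_X$ and $0<\theta\le1$ set
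\[
\omega_A(\delta)=\Big(\int\|\Theta_{\delta z}(A)-A\|^2d\gamma(z)\Big)^{1/2},\qquad
\|A\|_{(\theta)}=\max\Big\{\|A\|,\ \sup_{\delta>0}\delta^{-\theta}\omega_A(\delta)\Big\}.
\]
We call $A$ {\it Lipschitz} if $\|A\|_{(1)}<\infty$. This is the case whenever its commutators with the $q_x$ and $p_x$ are bounded. Classes of this type were used in \cite{ALN} for finite-velocity bounds. For Weyl operators, $\|W(f)\|_{(1)}\le\max\{1,\|f\|_2\}$.

The proof of the next lemma combines a Hermite expansion, as in Gebelein's inequality \cite{Geb}, with a dyadic decomposition familiar from the theory of operator H\"older functions \cite{AP}.

\begin{lemma}\label{lem:comm}
Let $A\in\cA_X$, $B\in\cA_Y$ and $\varepsilon=\sum|\sigma_{jl}(t)|$, where $j$ runs over $X\times\{q,p\}$ and $l$ over $Y\times\{q,p\}$. If $0<\varepsilon\le1$, then
\[
\|[\tau_t(A),B]\|\le20\,\big(2+\log_2(1/\varepsilon)\big)\,\varepsilon^\theta\,\|A\|_{(\theta)}\|B\|_{(\theta)} .
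\]
If $\varepsilon=0$, the commutator vanishes.
\end{lemma}

\begin{proof}
The last claim follows from \eqref{eq:weyl}. Let $A_\delta=\int\Theta_{\delta z}(A)\,d\gamma(z)$, so that $\|A_\delta\|\le\|A\|$ and $\|A-A_\delta\|\le\omega_A(\delta)$. We first show that
\begin{equation}\label{eq:smooth}
\|[\tau_t(A_\delta),B_\eta]\|\le\omega_A(\delta)\,\omega_B(\eta)\qquad\text{if }\delta\eta\ge2\varepsilon .
\end{equation}

For a word $\bj=(j_1,\dots,j_n)$, $n\ge1$, let $H_\bj(z)=\prod_j{\rm He}_{n_j}(z_j)$. Here $n_j$ is the multiplicity of $j$ in $\bj$ and ${\rm He}_n$ is the monic Hermite polynomial for the standard Gaussian. Put
\[
A_\bj=\int H_\bj(z)\,\Theta_{\delta z}(A)\,d\gamma(z),
\]
and define $B_\bl$ in the same way with $\eta$ in place of $\delta$. As $\int H_\bj\,d\gamma=0$ and $\int H_\bj^2\,d\gamma\le n!$, we have
\begin{equation}\label{eq:herm}
\|A_\bj\|\le\sqrt{n!}\,\min\{\omega_A(\delta),\|A\|\}.
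\end{equation}
For $A=W(f)$ one has $A_\bj=(i\delta)^nf_{j_1}\cdots f_{j_n}A_\delta$. Expanding the exponential in \eqref{eq:weyl} thus gives, for Weyl operators,
\begin{equation}\label{eq:series}
[\tau_t(A_\delta),B_\eta]=\sum_{n\ge1}\frac1{n!}\Big(\frac{i}{\delta\eta}\Big)^n\sum_{\bj,\bl}\sigma_{j_1l_1}(t)\cdots\sigma_{j_nl_n}(t)\,B_\bl\,\tau_t(A_\bj).
\end{equation}
This identity extends to linear combinations of Weyl operators. By Kaplansky's density theorem, arbitrary $A$ and $B$ are strong limits of bounded sequences of such combinations. Each term of \eqref{eq:series} converges strongly along these sequences, and \eqref{eq:herm} provides a geometric majorant. Hence \eqref{eq:series} holds in general. Its $n$-th term has norm at most $(\varepsilon/\delta\eta)^n\omega_A(\delta)\omega_B(\eta)$, which proves \eqref{eq:smooth}.

Now let $\|A\|_{(\theta)}=\|B\|_{(\theta)}=1$. Put $N=\lceil\log_2(1/\varepsilon)\rceil$, $\delta_n=2^{-n}$ and $\eta_n=2\varepsilon/\delta_n$. Write
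\[
A=(A-A_{\delta_N})+\sum_{n=0}^ND_n,\qquad D_0=A_{\delta_0},\quad D_n=A_{\delta_n}-A_{\delta_{n-1}} .
\]
Then $\|D_n\|\le3\delta_n^\theta$, and \eqref{eq:smooth} gives
\[
\|[\tau_t(D_n),B]\|\le\|[\tau_t(D_n),B_{\eta_n}]\|+2\|D_n\|\,\|B-B_{\eta_n}\|\le9(\delta_n\eta_n)^\theta\le18\varepsilon^\theta .
\]
The term $A-A_{\delta_N}$ contributes at most $2\delta_N^\theta\le2\varepsilon^\theta$. Summation finishes the proof.
\end{proof}

\subsection{The Zero-Velocity Bound and Its Converse}

For finite $X,Y\subset\Lambda$ define
\[
\cL_\theta(X,Y)=\sup\big\{\|[\tau_t(A),B]\|:\ t\in\R,\ A\in\cA_X,\ B\in\cA_Y,\ \|A\|_{(\theta)}\le1,\ \|B\|_{(\theta)}\le1\big\}.
\]

\begin{theorem}\label{thm:LR}
{\rm(a)} If $0<\theta\le1$ and $0<\mu<\theta\mu_0$, there is a $C$ such that for all finite $X,Y$
\[
\E\,\cL_\theta(X,Y)\le C\sum_{x\in X,\,y\in Y}e^{-\mu|x-y|}.
\]

{\rm(b)} If $0<\mu<\mu_0$, there is a $C$ such that for all $f,g\in\ell^2(\Lambda)$
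\[
\E\Big(\sup_t\|[\tau_t(W(f)),W(g)]\|\Big)\le C\sum_{x,y}|f(x)||g(y)|e^{-\mu|x-y|}+2\,\PP(S).
\]
The last term vanishes in infinite volume and is at most $Ce^{-2dL\mu}$ in finite volume.

{\rm(c)} The rates of $\cL_1(\{x\},\{y\})$ and of $\sup_t\|[\tau_t(e^{ip_x}),e^{ip_y}]\|$ both equal $\mu_0$. In particular, a zero-velocity Lieb-Robinson bound holds if and only if $\mu_0>0$.
\end{theorem}

\begin{proof}
(a) Write $\mu=s\mu'$ with $s<\theta$ and $\mu'<\mu_0$. For normalized $A$ and $B$ the commutator has norm at most $C\varepsilon^s$. This follows from Lemma~\ref{lem:comm} if $\varepsilon\le1$ and is trivial otherwise. By \eqref{eq:sigma},
\[
\cL_\theta(X,Y)\le2\cdot\one_S+C\sum_{x\in X,\,y\in Y}Q_{-1/2}(x,y)^s\,\one_{S^c}.
\]
Now apply Jensen's inequality and Proposition~\ref{prop:one}(a).

(b) By \eqref{eq:weyl} the commutator has norm $2|\sin(\sigma_t(f,g)/2)|$. Bound this by $2$ on $S$ and by $|\sigma_t(f,g)|$ on $S^c$, and use \eqref{eq:sigma} and Proposition~\ref{prop:one}(a).

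(c) For the pair $p_x,p_y$ we have
\[
\sigma(t)=-2(m_xm_y)^{1/2}\big(h^{1/2}\sin(2th^{1/2})\big)(x,y).
\]
This function is continuous, vanishes at $t=0$ and is bounded by a deterministic constant. The intermediate value theorem gives
\begin{equation}\label{eq:ivt}
\sup_t|\sin(\sigma(t)/2)|\ge\min\{1,\sup_t|\sigma(t)|/\pi\}\ge c\,\sup_t|\sigma(t)| .
\end{equation}
Since $\|e^{ip_x}\|_{(1)}=1$, it follows that
\[
2c\sup_t|\sigma(t)|\le\sup_t\|[\tau_t(e^{ip_x}),e^{ip_y}]\|\le\cL_1(\{x\},\{y\}).
\]
The left side has rate $\mu_0$ by Proposition~\ref{prop:one}(b). The right side has rate at least $\mu_0$ by (a).
\end{proof}

\begin{remark}
The restrictions in the theorem cannot be dropped. Let $\sigma^{qq}(t)$ be the coefficient in \eqref{eq:sigma} for the pair $q_x,q_y$. We have
\[
\int_0^\infty e^{-t}h^{-1/2}\sin(th^{1/2})\,dt=(h+1)^{-1},
\]
and the path expansion of the resolvent shows that $(h+1)^{-1}(x,y)\ge c^{|x-y|+1}$. Hence $\sup_t|\sigma^{qq}(t)|\ge c^{|x-y|+1}$ for some $c>0$.

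(i) Some regularity of the observables is needed. If $a^2|\sigma^{qq}(t)|=\pi$, then the commutator $[\tau_t(e^{iaq_x}),e^{iaq_y}]$ has norm $2$, no matter how large $|x-y|$ is.

(ii) The lower bound on the couplings is needed. Take a system with $\mu_0>0$ and multiply all $k_x$ and $\lambda_{x,y}$ by one random variable $\xi$ with $\PP(\xi\le e^{-u})=1/u$ for $u\ge1$. This leaves $Q_0$ unchanged and multiplies $\sup_t|\sigma^{qq}|$ by $\xi^{-1/2}$. By the first inequality in \eqref{eq:ivt}, $\E\sup_t\|[\tau_t(e^{iq_x}),e^{iq_y}]\|\ge c/(1+|x-y|)$.

(iii) In finite volume an additive term in (b) is needed. If $k$ vanishes on $\Lambda_L$, then $\sigma^{qq}$ is unbounded. For non-zero real multiples $f,g$ of $\delta_x,\delta_y$, however small, the left side of (b) is therefore at least twice the probability of this event. Corollary~\ref{cor:anderson} gives a mild condition which removes the term.
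\end{remark}

\section{Ground State and Thermal Correlations}\label{sec:cor}

Fix $\beta\in(0,\infty]$, where $\beta=\infty$ stands for the ground state. The equilibrium state $\langle\cdot\rangle$ is the centered quasi-free state with $\langle q_xp_y\rangle=\frac i2\delta_{x,y}$ and
\begin{equation}\label{eq:cov}
\langle\hat q_x\hat q_y\rangle=\tfrac12\big(h^{-1/2}\coth(\beta h^{1/2})\big)(x,y),\qquad
\langle\hat p_x\hat p_y\rangle=\tfrac12\big(h^{1/2}\coth(\beta h^{1/2})\big)(x,y).
\end{equation}
Suppose that $h^{-1}(x,x)<\infty$ for all $x$. By \eqref{eq:res} this holds unless $k$ vanishes on all of $\Lambda$. The state is then invariant under $\tau_t$, and it is regular on a $T_t$-invariant subspace which contains all finitely supported $f$, see \cite[Sections~5 and 7]{NSS}. We define
\[
\Gamma(X,Y;t)=\sup\big\{|\langle\tau_t(A)B\rangle-\langle A\rangle\langle B\rangle|:\ A\in\cA_X,\ B\in\cA_Y,\ \|A\|\le1,\ \|B\|\le1\big\}.
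\]
The Cauchy-Schwarz inequality gives $\Gamma\le1$. If $h^{-1}(x,x)=\infty$ for some $x$, we set $\Gamma=1$. Constants in this section may depend on $\beta$.

\subsection{Dynamic Correlations}

Let $K_{jl}(t)=\langle\tau_t(r_j)r_l\rangle$. Let $r_j'$ be the variable conjugate to $r_j$, so that $q_x'=p_x$ and $p_x'=q_x$, and put $v_j=\langle(r_j')^2\rangle^{1/2}$. If $j$ and $l$ belong to $x$ and $y$, then \eqref{eq:motion} and \eqref{eq:cov} give
\begin{equation}\label{eq:K}
|K_{jl}(t)|\le CQ_{-1}(x,y),\qquad v_j^2\le CQ_{-1}(x,x),\qquad\langle p_x^2\rangle\le C .
\end{equation}
The next lemma is a quantum analogue of Gebelein's inequality \cite{Geb}. For $t=0$ and disjoint sets, a bound of this kind also follows from trace distance estimates for Gaussian states \cite{BMMTL}.

\begin{lemma}\label{lem:cor}
We have $\Gamma(X,Y;t)\le16\kappa$, where $\kappa=\sum v_j|K_{jl}(t)|v_l$ and the sum runs over $j\in X\times\{q,p\}$ and $l\in Y\times\{q,p\}$.
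\end{lemma}

\begin{proof}
We may assume that $\kappa\le1/16$. By Kaplansky's theorem it suffices to treat linear combinations $A,B$ of Weyl operators with $\|A\|,\|B\|\le1$. Let $a_\bj$ be the derivative $\partial_{j_1}\cdots\partial_{j_n}$ of $z\mapsto\langle\Theta_z(A)\rangle$ at $z=0$, and define $b_\bl$ likewise. For $A=W(f)$ we have $a_\bj=i^nf_{j_1}\cdots f_{j_n}\langle A\rangle$. Since the state is quasi-free,
\begin{equation}\label{eq:qf}
\langle\tau_t(W(f))W(g)\rangle=\langle W(f)\rangle\langle W(g)\rangle\exp\Big(-\sum_{j,l}f_jK_{jl}(t)g_l\Big).
\end{equation}
Expanding the exponential and using bilinearity, we get
\begin{equation}\label{eq:corseries}
\langle\tau_t(A)B\rangle-\langle A\rangle\langle B\rangle=\sum_{n\ge1}\frac1{n!}\sum_{\bj,\bl}K_{j_1l_1}(t)\cdots K_{j_nl_n}(t)\,a_\bj b_\bl .
\end{equation}

Let $\Omega$ be the GNS vector. Then $\langle\Theta_z(A)\rangle=\langle U_z\Omega,AU_z\Omega\rangle$ with $U_z=\exp(i\sum\pm z_jr_j')$. Up to a phase, an $n$-th derivative of $U_z\Omega$ at zero is an average of vectors $r_{j_1}'\cdots r_{j_n}'\Omega$ over all orderings. By Wick's rule and $|\langle r_j'r_l'\rangle|\le v_jv_l$,
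\[
\|r_{j_1}'\cdots r_{j_n}'\Omega\|^2\le(2n-1)!!\,v_{j_1}^2\cdots v_{j_n}^2\le2^nn!\,v_{j_1}^2\cdots v_{j_n}^2 .
\]
The Leibniz rule produces $2^n$ terms, so $|a_\bj|\le(8^nn!)^{1/2}v_{j_1}\cdots v_{j_n}$. The same holds for $b_\bl$. Hence \eqref{eq:corseries} is bounded by $\sum_{n\ge1}(8\kappa)^n\le16\kappa$.
\end{proof}

\begin{theorem}\label{thm:cor}
Let $\beta\in(0,\infty]$. For $0<\mu<\mu_0$ there is a $C$ such that for all finite $X,Y$
\[
\E\Big(\sup_t\Gamma(X,Y;t)\Big)\le C\sum_{x\in X,\,y\in Y}e^{-\mu|x-y|}.
\]
Moreover, the rate of $\sup_t\Gamma(\{x\},\{y\};t)$ equals $\mu_0$.
\end{theorem}

\begin{proof}
Write $\mu=s\mu'$ with $1/2\le s<1$ and $\mu'<\mu_0$. By Proposition~\ref{prop:one}(a), $h^{-1}(x,x)<\infty$ almost surely on $S^c$. Put $V_{xy}=(Q_{-1}(x,x)Q_{-1}(y,y))^{1/2}$. Lemma~\ref{lem:cor}, \eqref{eq:K} and $\Gamma\le\Gamma^s$ give
\[
\sup_t\Gamma(X,Y;t)\le\one_S+C\sum_{x,y}V_{xy}^s\,Q_{-1}(x,y)^s\,\one_{S^c}.
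\]
Let $p=s/(1-s)\ge1$. By H\"older's inequality, the $(x,y)$ term has expectation at most
\[
\big(\E\,V_{xy}^p\one_{S^c}\big)^{1-s}\big(\E\,Q_{-1}(x,y)\one_{S^c}\big)^s .
\]
Since $\nu_{x,x}$ is a probability measure, $Q_{-1}(x,x)^p\le Q_{-p}(x,x)$. Proposition~\ref{prop:one}(a) now bounds the first factor by $C$ and the second by $Ce^{-\mu|x-y|}$.

For the converse take $A=e^{ip_x}$ and $B=e^{ip_y}$. By \eqref{eq:qf} their correlation is $\langle A\rangle\langle B\rangle(e^{-K(t)}-1)$ with $K(t)=\langle\tau_t(p_x)p_y\rangle$. The bound $\langle p_x^2\rangle\le C$ gives $\langle A\rangle\langle B\rangle\ge c$ and $|K(t)|\le C$. Also ${\rm Im}\,K(t)=\sigma(t)/2$, with $\sigma$ as in \eqref{eq:ivt}. Taking imaginary parts, we find
\[
\Gamma(\{x\},\{y\};t)\ge c\,|\sin(\sigma(t)/2)|,
\]
which is also true when $\Gamma=1$ by convention. By \eqref{eq:ivt} and Proposition~\ref{prop:one}(b), the rate is at most $\mu_0$.
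\end{proof}

\subsection{Static Correlations}

At $t=0$ positivity can take the place of localization. The estimate on killed random walks used below is standard, see e.g.\ \cite{Zer}.

\begin{theorem}\label{thm:static}
Let the $k_x$ be i.i.d., independent of the couplings, and not almost surely zero. There is a $\mu>0$ such that for every $\beta\in(0,\infty]$ and all finite $X,Y$
\[
\E\,\Gamma(X,Y;0)\le C\sum_{x\in X,\,y\in Y}e^{-\mu|x-y|}.
\]
\end{theorem}

\begin{proof}
We may assume that $X\cap Y=\emptyset$. Suppose first that $k$ does not vanish on all of $\Lambda$. For $\zeta\neq0$ let $G_\zeta=(h_0+\zeta^2M^{-1})^{-1}$. By the path expansion, its matrix elements are positive and increase as $\zeta\to0$. They converge to those of $G_0=G=h_0^{-1}$, which are finite by \eqref{eq:res}. With $d_x=h_0(x,x)$,
\begin{equation}\label{eq:green}
(d_x+2m_x\zeta^2)G_\zeta(x,y)=\delta_{x,y}+\sum_{|z-x|=1}\lambda_{x,z}G_\zeta(z,y)\le d_xG(x,y).
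\end{equation}
Thus $G_\zeta(x,y)\le C(1+\zeta^2)^{-1}G(x,y)$, and $G(z,y)\le CG(x,y)$ for $|z-x|=1$.

The partial fraction expansion of $\coth$ turns \eqref{eq:cov} into
\[
\langle q_xq_y\rangle=\tfrac12\int G_\zeta(x,y)\,d\rho(\zeta),\qquad
\langle p_xp_y\rangle=2m_y\sum_zh_0(x,z)\langle q_zq_y\rangle .
\]
Here $\rho=\beta^{-1}\sum_{n\in\Z}\delta_{\pi n/\beta}$ for $\beta<\infty$, and $d\rho=d\zeta/\pi$ for $\beta=\infty$. Both correlations are therefore at most $CG(x,y)$ in modulus. The mixed correlations vanish for $x\ne y$, so Lemma~\ref{lem:cor} yields
\begin{equation}\label{eq:stat}
\Gamma(X,Y;0)\le C\sum_{x,y}\min\big\{1,\ (1+G(x,x)+G(y,y))\,G(x,y)\big\}.
\end{equation}

Cutting paths at their first visit to $y$ gives $G(x,y)=u(x,y)G(y,y)$. Here $u(x,y)$ is the probability that the following walk from $x$ reaches $y$. At each visit to a site $w$ it is killed with probability $k_w/(2d_w)$, and otherwise it jumps with probabilities proportional to $\lambda_{w,z}$. The jump chain does not depend on $k$, and it visits at least $n=|x-y|$ distinct sites before reaching $y$. Hence
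\[
\E\,u(x,y)\le\vartheta^n,\qquad\vartheta=\E\big(1+k_0/(4d\lambda_{\max})\big)^{-1}<1 .
\]

Choose $a>0$ with $b=\PP(k_0<a)<1$. With probability at least $1-b^n$, a fixed shortest path from $x$ to $y$ contains a site with $k_z\ge a$. In that case \eqref{eq:res} gives $G(x,x)+G(y,y)\le Cn$. The $(x,y)$ term in \eqref{eq:stat} thus has expectation at most $Cn^2\vartheta^n+b^n$. The event that $k$ vanishes on $\Lambda$ is contained in the exceptional event of probability at most $b^n$.
\end{proof}

\section{Applications}\label{sec:app}

We begin with systems for which the criterion fails. Macroscopic sound waves in the unpinned chain with random masses were derived in \cite{BHO}. The following elementary bound applies to every realization and in every dimension.

\begin{proposition}\label{prop:sound}
If all $k_x/m_x$ are equal to one constant, then $\mu_0=0$. If $k\equiv0$ and $\Lambda=\Z^d$, there is a deterministic $v>0$ such that for all $t\ge1/v$
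\[
\sup_x\sum_{y:\,|y-x|>vt}\|[\tau_t(q_y),q_x]\|\ge\frac{t}{4m_{\max}} .
\]
\end{proposition}

\begin{proof}
If $k_x/m_x$ is constant, then $h$ differs by a constant from the operator with $k\equiv0$, and $Q_0$ is the same for both. So let $k\equiv0$. In finite volume $\PP(S)=1$, and Proposition~\ref{prop:one}(a) forces $\mu_0=0$.

On $\Z^d$, for finitely supported $\varphi$, let
\[
u_t=M^{1/2}h^{-1/2}\sin(2th^{1/2})M^{1/2}\varphi .
\]
For $\varphi=\delta_x$ we have $|u_t(y)|=\|[\tau_t(q_y),q_x]\|$. The function $u_t$ solves $\ddot u=-4Mh_0u$ in $\ell^1$, with $u_0=0$ and $\dot u_0=2M\varphi$. As $\sum_y(h_0u)(y)=0$, we obtain
\begin{equation}\label{eq:conserved}
\sum_ym_yu_t(y)=t\sum_y\varphi(y),\qquad\langle u_t,h_0u_t\rangle\le\|M^{1/2}\varphi\|^2 .
\end{equation}
By \eqref{eq:sigma}, the first identity implies $\sum_yQ_{-1/2}(x,y)=\infty$. So $\mu_0=0$ by Proposition~\ref{prop:one}(a).

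Now let $R=\lfloor vt\rfloor\geq 1$ and $\varphi=\one_{\Lambda_R}$. Compare $u_t$ on $\Lambda_{2R}$ with its translate by $(4R+1)e_1$. The Cauchy-Schwarz inequality and the energy bound in \eqref{eq:conserved} give
\[
\sum_{y\in\Lambda_{2R}}|u_t(y)|\le\sum_{y\notin\Lambda_{2R}}|u_t(y)|+CR^{d+1}.
\]
Therefore
\[
t|\Lambda_R|\le m_{\max}\Big(2\sum_{y\notin\Lambda_{2R}}|u_t(y)|+Cvt|\Lambda_R|\Big).
\]
Choose $v$ with $Cvm_{\max}\le1/2$. The claim follows, because $|y-x|>vt$ whenever $x\in\Lambda_R$ and $y\notin\Lambda_{2R}$.
\end{proof}

For chains with independent disorder, this is the only obstruction.

\begin{theorem}\label{thm:chain}
Let $d=1$, and let $(m_x)$, $(k_x)$ and $(\lambda_{x,x+1})$ be mutually independent i.i.d.\ sequences, any of which may be constant. Then a zero-velocity Lieb-Robinson bound holds if and only if $k_0/m_0$ is not almost surely constant. The same is true for exponential decay of $\E\sup_t\Gamma$, at every temperature.
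\end{theorem}

\begin{proof}
Combine Theorems~\ref{thm:LR} and~\ref{thm:cor} with Propositions~\ref{prop:sound} and~\ref{prop:chain}.
\end{proof}

This covers Bernoulli spring constants, even with an atom at zero. It also covers random masses with a constant $k>0$. The extended ground state $m_x^{1/2}$ discussed in \cite[Section~6]{NSS} does not interfere here, as it is an eigenfunction only when $k_x/m_x$ is constant.

For unbounded observables in finite volume one has to integrate over $S$.

\begin{corollary}\label{cor:anderson}
Suppose that the $k_x$ are i.i.d.\ with $\E k_0^{-s}<\infty$ for some $s>0$. For every $\alpha<0$ and $0<\mu<\mu_0$ there are $C$ and $L_0$ such that
\begin{equation}\label{eq:full}
\E\,Q_\alpha(x,y)\le Ce^{-\mu|x-y|}\qquad\text{for all }L\ge L_0\text{ and }x,y\in\Lambda_L .
\end{equation}
If $k_0$ has a bounded density and $\alpha\ge-1$, one can take $L_0=1$.
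\end{corollary}

\begin{proof}
Let $e=\min\sigma(h)$ and $k_*=\max_{z\in\Lambda_L}k_z$. Then $Q_\alpha\le e^\alpha$, and \eqref{eq:res} gives
\[
e^{-1}\le{\rm Tr}\,h^{-1}\le CL^d(L+k_*^{-1}).
\]
A maximum dominates a geometric mean. Hence $\E k_*^{-p}\le(\E k_0^{-p/n})^n<\infty$ whenever $p/s\le n\le|\Lambda_L|$. Each negative moment of $e$ is thus polynomially bounded in $L$ once $L$ is large. By H\"older's inequality with a large exponent and the bound on $\PP(S)$ with a rate between $\mu$ and $\mu_0$, we get $\E(e^\alpha\one_S)\le Ce^{-2dL\mu}$ for $L\ge L_0$. Proposition~\ref{prop:one}(a) handles $S^c$.

For a bounded density take $s=1/2$, $p=1$ and $n=2$. This shows that $\E e^{-1}<\infty$ for each of the finitely many $L<L_0$.
\end{proof}

In infinite volume, \eqref{eq:full} is Proposition~\ref{prop:one}(a) and needs no assumption on $k$. Consider now the Anderson case of \cite[Section~6]{NSS}, with constant masses and couplings and i.i.d.\ $k_x$ with a bounded density. There $\mu_0>0$ in one dimension and at large disorder \cite[Propositions~A.1 and A.3(a)]{NSS}. By \eqref{eq:full}, the hypotheses of \cite[Theorems~3.3, 3.8, 4.1, 4.4, 5.1 and 5.5]{NSS} then hold with $r=1$. This removes every exponent $1/2$ from the dynamical bounds in \cite[Theorems~6.2 and 6.3]{NSS}.

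The criterion also has a qualitative version.

\begin{proposition}\label{prop:pp}
Fix a realization on $\Z^d$ with $k\not\equiv0$. Then $h$ has pure point spectrum if and only if, for every finitely supported $f$,
\[
\lim_{R\to\infty}\ \sup\big\{\|[\tau_t(W(f)),W(g)]\|:\ t\in\R,\ \|g\|_2\le1,\ g=0\text{ on }\Lambda_R\big\}=0 .
\]
\end{proposition}

\begin{proof}
By \eqref{eq:weyl} the condition says that $\sup_t\|\one_{\Lambda_R^c}T_tf\|_2\to0$. For $f=i\delta_x$ this gives the hypothesis of Lemma~\ref{lem:wiener}, so the spectrum is pure point.

Conversely, up to the factors $M^{\pm1/2}$, the components of $T_tf$ are finite sums of vectors $u_t(h)\psi$. Here the $u_t$ are uniformly bounded and $\psi$ is $\delta_x$ or $h^{-1/2}\delta_x$. The latter lies in $\ell^2$ by \eqref{eq:res}. Approximating $\psi$ by a finite sum of eigenvectors gives the uniform decay.
\end{proof}

Two recent preprints concern the Anderson model with uniformly distributed potential. They announce pure point spectrum at every disorder for $d=2$ \cite{O2}, and an absolutely continuous component at weak disorder for $d\ge3$ \cite{O3}. Granting them, the limit in Proposition~\ref{prop:pp} vanishes at every disorder in the plane, while no zero-velocity bound holds at weak disorder for $d\ge3$. None of our proofs use these preprints.

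\section{Conclusion}

For oscillator lattices with uniformly positive couplings, one number governs the one-particle dynamics, the many-body commutators and the dynamic correlations at all temperatures. Singular eigenfunction correlators carry no further information, apart from a single mode in finite volume. Static correlations decay under i.i.d.\ pinning whether or not this number is positive.

We have decided when $\mu_0>0$ for chains with independent disorder. We have not done so for $d\ge2$. By Theorem~\ref{thm:LR}(c) and Proposition~\ref{prop:one}(b), for random spring constants that question is exactly the problem of exponential dynamical localization at all energies in the Anderson model.

\appendix

\section{Ordinary and Singular Eigenfunction Correlators}\label{app:A}

The first lemma recovers correlators from the dynamics. It was noted in \cite{JK} that exponential decay of the two is equivalent in all known examples. The counting of eigenvalues by local traces used here is in the spirit of \cite{dRJLS,Tch}.

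\begin{lemma}\label{lem:wiener}
Let either $U_t=e^{-ith}$ and $a=0$, or $U_t=h^{1/2}\sin(2th^{1/2})$ and $a=1/2$. Put $D(x,y)=\sup_t|U_t(x,y)|$. Suppose that for every $x$
\[
\lim_{R\to\infty}\sup_t\sum_{|z-x|>R}|U_t(x,z)|^2=0 .
\]
Then $h$ has pure point spectrum. Moreover, with $B=\{z\in\Lambda:|z-x|\le|x-y|\}$,
\begin{equation}\label{eq:count}
Q_a(x,y)\le2|B|^{1/2}D(x,y)+2\sum_{z\notin B}D(x,z).
\end{equation}
\end{lemma}

\begin{proof}
Let $P_E$ be the eigenprojections of $h$. Let $c=1$ in the first case and $c=1/2$ in the second. By Wiener's theorem, the time average of $|U_t(x,z)|^2$ converges to $c\sum_EE^{2a}P_E(x,z)^2$. (In the second case apply the theorem to the odd extension of the spectral measure in the variable $E^{1/2}$.) The time average of $\|U_t\delta_x\|^2$ converges to $c\,h^{2a}(x,x)$. The hypothesis allows us to sum over $z$, which gives
\[
\sum_EE^{2a}P_E(x,x)=h^{2a}(x,x).
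\]
So every $\nu_{x,x}$ is pure point. We have also shown that
\begin{equation}\label{eq:l2}
\sum_EE^{2a}P_E(x,z)^2\le2D(x,z)^2 .
\end{equation}

Now $Q_a(x,y)=\sum_EE^a|P_E(x,y)|$. At most $2|B|$ eigenvalues satisfy ${\rm Tr}(\one_BP_E)\ge1/2$. By Cauchy-Schwarz and \eqref{eq:l2}, they contribute at most $2|B|^{1/2}D(x,y)$.

For every other eigenvalue, $\|\one_BP_E\delta_x\|^2\le\frac12\|P_E\delta_x\|^2$. Thus $P_E(x,x)\le2\sum_{z\notin B}P_E(x,z)^2$. We use $|P_E(x,y)|^2\le P_E(x,x)P_E(y,y)$ and $\sum_EP_E(y,y)=1$. Together with \eqref{eq:l2}, these bound the remaining contribution by
\[
\Big(2\sum_{z\notin B}\sum_EE^{2a}P_E(x,z)^2\Big)^{1/2}\le2\sum_{z\notin B}D(x,z).\qedhere
\]
\end{proof}

The second lemma is the uncertainty principle mentioned in the introduction. Put $E_n=c_0n^{-d-1}$ and $N_x=\sup_{z\in\Lambda}|z-x|$. In finite volume $dL\le N_x\le2dL$.

\begin{lemma}\label{lem:uncert}
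If $c_0$ is small enough, then for all $a\ge0$ and all integers $1\le n\le N_x$,
\[
\|h^a\chi_{[0,E_n]}(h)\delta_x\|\le Cn^{d/2}\sum_{|z-x|\ge n}Q_a(x,z).
\]
\end{lemma}

\begin{proof}
Let $\psi=h^a\chi_{[0,E_n]}(h)\delta_x$ and $f=M^{1/2}\psi$. Then $\langle f,h_0f\rangle\le E_n\|\psi\|^2$ and $|\psi(z)|\le Q_a(x,z)$. Choose $z_0\in\Lambda$ with $|z_0-x|=n$. By \eqref{eq:path}, every $w$ with $|w-x|<n$ satisfies
\[
|\psi(w)|\le C|\psi(z_0)|+C(nE_n)^{1/2}\|\psi\| .
\]
There are at most $(2n)^d$ such sites. Hence
\[
\|\psi\|\le Cn^{d/2}\sum_{|z-x|\ge n}|\psi(z)|+Cc_0^{1/2}\|\psi\| ,
\]
and the last term can be absorbed when $c_0$ is small.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:one}]
In finite volume let $Q_\alpha^*$ be the part of the integral defining $Q_\alpha$ which comes from $[E_{2dL},\infty)$. In infinite volume $0$ is not an eigenvalue, by \eqref{eq:path}, and we put $Q^*_\alpha=Q_\alpha$. In both cases $Q_\alpha=Q_\alpha^*$ on $S^c$. For the first two steps suppose that
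\begin{equation}\label{eq:hyp}
\E\,Q_a(x,y)\le Ce^{-\mu|x-y|}\quad\text{for all }x,y,\text{ with some }a\ge0\text{ and }\mu>0 .
\end{equation}

{\it Step 1.} Let $\alpha\le a$ and $n=\max\{1,|x-y|\}$. Cover the relevant energies by $(E_n,\infty)$ and the intervals $I_j=(E_{j+1},E_j]$, $n\le j<N_x$. In finite volume add $I_{N_x}=[E_{2dL},E_{N_x}]$. On each $I_j$ we have $E\ge E_{2j}$. The contribution of $I_j$ is therefore at most
\[
\|h^\alpha\chi_{I_j}(h)\delta_x\|\le E_{2j}^{\alpha-a}\|h^a\chi_{[0,E_j]}(h)\delta_x\| .
\]
Lemma~\ref{lem:uncert} gives the deterministic bound
\[
Q_\alpha^*(x,y)\le E_n^{\alpha-a}Q_a(x,y)+C\sum_{n\le j\le N_x}E_{2j}^{\alpha-a}j^{d/2}\sum_{|z-x|\ge j}Q_a(x,z).
\]
All prefactors are polynomial. By \eqref{eq:hyp} there is a $p=p(d,a,\alpha)$ with
\begin{equation}\label{eq:star}
\E\,Q_\alpha^*(x,y)\le C(1+|x-y|)^pe^{-\mu|x-y|}.
\end{equation}

{\it Step 2.} In finite volume, let $\psi$ be a real unit vector in the range of $P=\chi_{[0,E_{2dL})}(h)$, and let $f=M^{1/2}\psi$. Then $\max|f|\ge cL^{-d/2}$. By \eqref{eq:path}, the oscillation of $f$ over $\Lambda_L$ is at most $Cc_0^{1/2}L^{-d/2}$. We fix $c_0$ so small that this is less than half of $cL^{-d/2}$. Then $\psi$ has constant sign and $|\psi|\ge c'L^{-d/2}$ everywhere.

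Two such vectors cannot be orthogonal, so $P$ has rank one on $S$. Let $x_\pm$ be opposite corners of the cube. On $S$,
\[
(c')^2L^{-d}\le|P(x_+,x_-)|=|(1-P)(x_+,x_-)|\le Q_0^*(x_+,x_-).
\]
Markov's inequality and \eqref{eq:star} with $\alpha=0$ give
\begin{equation}\label{eq:soft}
\PP(S)\le CL^{p+d}e^{-2dL\mu}.
\end{equation}

{\it Step 3.} Estimate \eqref{eq:hyp} holds with $a=0$ and every $0<\mu<\mu_0$. A slight decrease of $\mu$ absorbs the polynomial factors in \eqref{eq:star} and \eqref{eq:soft}. This proves (a) for $\alpha\le0$, and the case $\alpha>0$ follows.

For (b), let $D$ be either of the two quantities in Lemma~\ref{lem:wiener}. Since $D\le CQ_0$, its rate is at least $\mu_0$. Conversely, suppose that $\E D(x,y)\le Ce^{-\mu|x-y|}$ with $\mu>0$. Then $\sum_zD(x,z)<\infty$ almost surely, so Lemma~\ref{lem:wiener} applies. By \eqref{eq:count}, estimate \eqref{eq:hyp} holds with every rate below $\mu$. As $Q_0\le Q_0^*+\one_S$, Steps 1 and 2 give $\mu_0\ge\mu$.
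\end{proof}

\section{Localization for Chains}\label{app:B}

Localization in one dimension for singular distributions goes back to \cite{CKM}, and exponential decay in expectation for the Anderson model on $\Z$ is due to \cite{GZ}. We need a version with random masses and free boundary conditions, uniform in the volume, and therefore give a proof. The way in which double resonances are excluded is taken from Macera and Sodin \cite{MS}.

\begin{proposition}\label{prop:chain}
In the setting of Theorem~\ref{thm:chain}, if $k_0/m_0$ is not almost surely constant, then $\mu_0>0$.
\end{proposition}

\begin{proof}
It suffices to treat finite volume. Indeed, the finite volume operators converge strongly, so the measures $\nu_{x,y}$ converge weakly. The infinite volume bound then follows from lower semicontinuity of the total variation and Fatou's lemma.

{\it Transfer matrices.} Put $w_x(E)=k_x/2-2m_xE$. There is a compact interval $I$ which contains all spectra and on which $w_0(E)$ is never almost surely constant. If $k_0$ is random, any sufficiently large interval will do. Otherwise $k_0$ is a positive constant, $m_0$ is random and $h\ge k_0/(4m_{\max})$, so we can take $I\subset(0,\infty)$.

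Let $h\psi=E\psi$ and $f=M^{1/2}\psi$. Extend $f$ by $f(-L-1)=f(-L)$ and $f(L+1)=f(L)$. The vectors $\Psi(x)=\big(f(x),\lambda_{x-1,x}(f(x)-f(x-1))\big)$ satisfy
\[
\Psi(x+1)=\Phi_x\Psi(x),\qquad
\Phi_x=\begin{pmatrix}1&\lambda_{x,x+1}^{-1}\\0&1\end{pmatrix}\begin{pmatrix}1&0\\w_x(E)&1\end{pmatrix},
\]
and $\Psi(-L),\Psi(L+1)\in\R e_1$. The $\Phi_x$ are i.i.d.\ in $SL(2,\R)$. Both $\Phi_x$ and $\Phi_x^{-1}$ are affine in $E$ and have norm at most $e^{c_2}$ on $I$, for some $c_2>0$.

For $E\in I$, the group generated by the support of $\Phi_0$ contains a non-trivial lower triangular unipotent matrix, so it is not compact. The only finite set of lines invariant under this matrix is $\{\R e_2\}$, and no $\Phi_x$ preserves $\R e_2$. So the group is strongly irreducible. Under these two conditions, Furstenberg's theorem states that $n^{-1}\E\log|\Phi_n\cdots\Phi_1v|$ converges to a positive limit, uniformly over unit vectors $v$ \cite[Part~A, Chapters~II and III]{BL}.

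Hence for each $E$ there is an $n_0$ such that $\E\log|\Phi_{n_0}\cdots\Phi_1v|\ge1$ for all unit $v$ and all energies near $E$. Apply Azuma's inequality to blocks of length $n_0$, and cover $I$ by finitely many such neighborhoods. This gives a $c_1>0$ with
\begin{equation}\label{eq:ldt}
\PP\big(|\Phi_n\cdots\Phi_1v|\le e^{c_1n}\big)\le Ce^{-c_1n}\qquad(|v|=1,\ E\in I).
\end{equation}
The same holds for products of the $\Phi_x^{-1}$.

{\it Resonant energies.} Let $x<y$ with $n=y-x$ large. Put $\ell=\lfloor n/2\rfloor$ and $r=\lfloor\delta\ell\rfloor$, where $\delta=\min\{1/2,c_1/(2c_2)\}$. Let
\[
\Pi_+=\Phi_{x+r-1}\cdots\Phi_x,\qquad\Pi_-=\Phi_{x-\ell}^{-1}\cdots\Phi_{x-1}^{-1}.
\]
If $x-\ell\ge-L$, define $g_x(E)=\min_{|v|=1}(|\Pi_-v|^2+|\Pi_+v|^2)$. Otherwise define $g_x(E)=|\Pi_+v|^2/|v|^2$ with $v=\Phi_{x-1}\cdots\Phi_{-L}e_1$. Every eigenfunction with eigenvalue $E$ obeys
\begin{equation}\label{eq:good}
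g_x(E)|\Psi(x)|^2\le|\Psi(x-\ell)|^2+|\Psi(x+r)|^2,
\end{equation}
where the first term on the right is omitted in the second case.

Let $R_x=\{E\in I:g_x(E)\le e^{c_1r}\}$. We claim that
\begin{equation}\label{eq:fixed}
\PP(E\in R_x)\le Ce^{-c_1r}\qquad\text{for each }E\in I .
\end{equation}
In the second case this follows from \eqref{eq:ldt}, as $v$ is independent of $\Pi_+$. In the first case let $v_0$ be a unit vector which minimizes $|\Pi_-v_0|$. It is independent of $\Pi_+$. Outside an event of probability $Ce^{-c_1r}$ we thus have $\|\Pi_-\|\ge e^{c_1\ell}$ and $|\Pi_+v_0|\ge e^{c_1r}$.

Write $v=\cos\phi\,v_0+\sin\phi\,v_0^\perp$. If $|\sin\phi|\ge e^{-c_1\ell/2}$, then $|\Pi_-v|\ge e^{c_1\ell/2}\ge e^{c_1r}$. If not, then
\[
|\Pi_+v|\ge|\cos\phi|\,e^{c_1r}-e^{c_2r-c_1\ell/2}\ge\tfrac12e^{c_1r}.
\]
So $g_x(E)\ge e^{2c_1r}/4>e^{c_1r}$ for large $n$, which proves \eqref{eq:fixed}.

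The set $R_x$ is a union of at most $Cn$ closed intervals, because it is described by polynomial inequalities of degree $O(n)$. In the first case these say that the determinant or the trace of $\Pi_-^T\Pi_-+\Pi_+^T\Pi_+-e^{c_1r}$ is non-positive.

Define $R_y$ symmetrically, with $r$ steps to the left and $\ell$ steps to the right. The sets $R_x$ and $R_y$ depend on disjoint families of sites and are therefore independent. If they intersect, an endpoint of one of the intervals of one set lies in the other set. Conditioning and using \eqref{eq:fixed}, we obtain
\[
\PP(R_x\cap R_y\ne\emptyset)\le Cne^{-c_1r}.
\]

{\it The correlator.} Let $(\psi_j)$ be an orthonormal eigenbasis. Then $\sum_j|\Psi_j(z)|^2\le C$ for every $z$. By \eqref{eq:good} and Cauchy-Schwarz, the eigenvalues outside $R_x$ contribute at most $Ce^{-c_1r/2}$ to $\sum_j|\psi_j(x)\psi_j(y)|$. The same is true of the eigenvalues outside $R_y$. If $R_x\cap R_y=\emptyset$, this accounts for all eigenvalues. Since $Q_0\le1$, we conclude that
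\[
\E\,Q_0(x,y)\le Ce^{-c_1r/2}+Cne^{-c_1r},
\]
uniformly in $L$. As $r\geq \delta n/2-2$, this proves $\mu_0>0$.
\end{proof}

\end{document}
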